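\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}

\title{A short proof of the Brooks-type theorem\\ for sparse critical graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-{\em critical} graph is a minimal graph that cannot be properly colored with $k-1$ colors.
Kostochka and Yancey proved that for $k\geq4$, such a graph on $n$ vertices has at least
$\frac{(k+1)(k-2)n-k(k-3)}{2(k-1)}$ edges. In a second paper they showed that equality holds only for
$k$-Ore graphs, and that for all other $k$-critical graphs the term $k(k-3)$ can be replaced by
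$\max\{2k-6,k^2-5k+2\}$. We give a short proof of the second theorem.
It uses one discharging argument for all $k\geq4$. It does not assume the first theorem, and so proves that one as well.
\end{abstract}

\section{Introduction}

All graphs here are finite and simple. A graph is $k$-{\em critical} if it has no proper coloring with $k-1$
colors, while each of its proper subgraphs has one. Such a graph has minimum degree at least $k-1$, and
every graph that is not $(k-1)$-colorable contains one.

The problem of finding the least number $f_k(n)$ of edges in a $k$-critical graph on $n$ vertices goes back to
Dirac~\cite{D57}, Gallai~\cite{Ga} and Ore~\cite{Ore}. Kostochka and Yancey settled a conjecture of Gallai
by proving the following bound, which equals $f_k(n)$ when $n\geq k$ and $n\equiv1\pmod{k-1}$.

\begin{theorem}[Kostochka and Yancey~\cite{KY1}]\label{bound}
For $k\geq4$, every $k$-critical graph on $n$ vertices has at least $\frac{(k+1)(k-2)n-k(k-3)}{2(k-1)}$ edges.
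\end{theorem}

A $k$-critical graph with exactly this many edges is {\em $k$-extremal}. Examples come from an operation studied by
Dirac, Haj\'os, Gallai and Ore. Take disjoint graphs $H_1$ and $H_2$, an edge $xy$ of $H_1$, a vertex $z$ of $H_2$,
and a partition of the neighbors of $z$ into two nonempty parts. Delete the edge $xy$ and the vertex $z$, then join $x$ to the
first part and $y$ to the second. The result is a {\em composition} of $H_1$ and $H_2$. The {\em $k$-Ore graphs} form
the smallest class that contains $K_k$ and is closed under composition.

Our subject is the following refinement of Theorem~\ref{bound}.

\begin{theorem}[Kostochka and Yancey~\cite{KY2}]\label{main}
Let $k\geq4$ and $y_k=\max\{2k-6,k^2-5k+2\}$. Among the $k$-critical graphs, the $k$-extremal ones are precisely
the $k$-Ore graphs. Every other $k$-critical graph on $n$ vertices has at least $\frac{(k+1)(k-2)n-y_k}{2(k-1)}$ edges.
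\end{theorem}

Constructions in~\cite{KY2}, partly due to Toft, show that $y_k$ cannot be lowered for any $k$.
The proof in~\cite{KY2} is long. It relies on Theorem~\ref{bound} throughout, and it ends with separate arguments for $k=4$,
$k=5$ and $k\geq6$. The method was developed further by Postle~\cite{Po} for $k=4$ and by Gould, Larsen and
Postle~\cite{GLP} for $k\geq33$, among others, but we know of no other proof of Theorem~\ref{main} in full.

We give a much shorter proof, which yields Theorems~\ref{bound} and~\ref{main} in one induction. The only results
used without proof are Hall's theorem and two textbook facts of Dirac on connectivity (Fact~\ref{dirac}).
As in~\cite{KY1,KY2}, edges are counted by means of potentials.

\begin{defn}
The {\em potential} of a graph $H$ is
$$\rho(H)=(k+1)(k-2)|V(H)|-2(k-1)|E(H)|.$$
\end{defn}

A $k$-critical graph is $k$-extremal exactly when its potential is $k(k-3)$. By Fact~\ref{numbers} below, all $k$-Ore graphs
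have this potential, and $y_k<k(k-3)$. Hence both theorems follow from the next one.

\begin{theorem}\label{pot}
For $k\geq4$, every $k$-critical graph $G$ with $\rho(G)>y_k$ is a $k$-Ore graph.
\end{theorem}

The framework of the proof is that of Kostochka and Yancey~\cite{KY1,KY2}. From them we take the choice of a minimal
counter-example, the replacement of a colored set by a clique, the addition of edges to control the coloring of that set,
and the use of clusters and of duplicated vertices. Lemma~\ref{addedge} is also theirs, and the last step of its proof adapts
their argument. The exact count of edges in Claim~\ref{extension} follows~\cite{Po,GLP}, and
Lemma~\ref{emerald} is a variant of two lemmas in~\cite{GLP}. Lemma~\ref{kernel} is due to Kierstead and Rabern~\cite{KR}.

The savings come from three changes. First, the main lower bound on potentials (Lemma~\ref{gap}) is proved only for sets
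that miss at least $k-1$ vertices. When a $k$-Ore graph turns up in its proof, we read off from it a set of still
smaller potential. This makes unnecessary the standard sets and hyperedges of~\cite{KY2}, as well as the theorems
of Hakimi and of Gallai and Toft used there. Second, one reduction (Lemma~\ref{clone}) then gives the required
information on degrees, and the further reductions of~\cite{KY2} for $k=5$, $k=6$ and $k\geq6$ are not needed.
Third, Lemma~\ref{kernel} is applied to two overlapping independent sets, so that the same discharging works for every $k$.

Section~2 contains what we need about $k$-Ore graphs. Section~3 introduces the minimal counter-example.
Section~4 proves Lemmas~\ref{gap} and~\ref{clone}, and Section~5 carries out the discharging.

\section{Ore graphs and their potentials}

Fix $k\geq4$ and put $q=k-1$. From now on a {\em coloring} is a proper coloring with colors $1,\ldots,q$, and
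{\em critical} and {\em Ore} mean $k$-critical and $k$-Ore. A vertex is {\em low} if its degree is $q$, and {\em high} if its degree is larger.
We write $K_k^-$ for $K_k$ with one edge deleted, and $e(S,T)$ for the number of edges between disjoint sets $S$ and $T$.
Also, $N(S)$ is the set of vertices outside $S$ with a neighbor in $S$, and $N[S]=S\cup N(S)$. Let
$$a=\rho(K_1)=q^2+q-2,\qquad b=\rho(K_k)=q^2-q-2,\qquad c=\rho(K_q)=2q^2-2q.$$

\begin{fact}\label{numbers}
\begin{enumerate}
\item[(i)] We have $a=b+2q$ and $y_k=\max\{2q-4,\,b-2q\}<b<a<c$.
\item[(ii)] If $2\leq t\leq q$, then $\rho(K_t)\geq c$. If $3\leq t\leq q-1$, then $\rho(K_t)\geq\rho(K_{q-1})$.
Moreover, $\rho(K_{q-1})=3q^2-5q+2=b+c-(2q-4)$.
\item[(iii)] A composition of $H_1$ and $H_2$ has potential $\rho(H_1)+\rho(H_2)-b$.
\item[(iv)] Every Ore graph has potential $b$ and is not colorable. Unless it is $K_k$, it has at least $2q+1$ vertices.
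\end{enumerate}
\end{fact}
\begin{proof}
Part (i) is arithmetic, and (ii) follows from the identity
$$\rho(K_t)-\rho(K_s)=(s-t)\bigl(q(s+t-q-2)+2\bigr)$$
with $s=q$ and $s=q-1$.
A composition has one vertex and one edge fewer than $H_1$ and $H_2$ together, which gives (iii).
A coloring of a composition yields a coloring of $H_1$ if $x$ and $y$ have different colors, and of $H_2$ otherwise.
So (iv) follows by induction.
\end{proof}

For an Ore graph $H\neq K_k$ we use the following notation. It is a composition of Ore graphs $H_1$ and $H_2$,
with $x,y,z$ as in the introduction, and its {\em sides} are
$$A=V(H_1)\qquad\mbox{and}\qquad B=(V(H_2)-z)\cup\{x,y\}.$$
Thus $H[A]=H_1-xy$ and $H[B-x-y]=H_2-z$, and no edge joins $A-x-y$ to $B-x-y$. Each vertex of $H$ other than $x$ and $y$
keeps the degree it had in $H_1$ or $H_2$.

Following~\cite{GLP}, we call a $q$-clique of low vertices an {\em emerald}.

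\begin{lemma}\label{emerald}
Let $H$ be an Ore graph.
\begin{enumerate}
\item[(a)] If $f$ is a vertex or an edge of $H$, then $H-f$ contains either $K_k^-$ or an emerald of $H$ that has no vertex in common with $f$.
\item[(b)] If $H\neq K_k$ and $X$ is a clique of $H$, then $H-X$ contains either $K_k^-$ or a $q$-clique in which at least $q-1$
vertices are low in $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) This is clear for $K_k$, so let $H\neq K_k$ and use induction on the number of vertices.
If $f$ lies in $H[A]$, apply the statement to $H_2$ and the vertex $z$. Otherwise $f$ has no vertex in $A-x-y$,
and we apply it to $H_1$ and the edge $xy$.

(b) If $X\subseteq A$, apply (a) to $H_2$ and $z$. Otherwise $X\subseteq B$, and since $xy\notin E(H)$ we may assume
$y\notin X$. Apply (a) to $H_1$ and $x$. The graph $H_1-x$ is contained in $H-X$, and $y$ is its only vertex whose degrees in $H_1$ and $H$ can differ.
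\end{proof}

\section{First properties of a minimal counter-example}

Two vertices are {\em twins} if they have the same closed neighborhood. Let $\tau(H)$ be the number of pairs of twins in $H$.
We call one graph {\em smaller} than another if its triple $(|V|,|E|,-\tau)$ comes earlier in the lexicographic order.

Suppose that Theorem~\ref{pot} is false, and let $G$ be a smallest counter-example. Put $V=V(G)$, $n=|V|$ and $p=\rho(G)$,
and write $\rho(R)=\rho(G[R])$ for $R\subseteq V$. Degrees and neighborhoods refer to $G$ unless another graph is named.
We have $n>k$, since $G\neq K_k$, and
\begin{equation}\label{p}
p>2q-4\qquad\mbox{and}\qquad p>b-2q.
\end{equation}
A critical graph smaller than $G$ is either Ore, with potential $b<p+2q$, or has potential at most $y_k$,
which is less than both $b$ and $p$. This gives the form in which we use minimality.

\begin{fact}\label{min}
Let $H$ be a critical graph smaller than $G$. Then $\rho(H)\leq b$. If $p\leq\rho(H)-2qj$ for an integer $j\geq0$,
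then $H$ is Ore and $j=0$.
\end{fact}

The next fact is classical; see also~\cite[Section~14.2]{BM}.

\begin{fact}[Dirac~\cite{D53}]\label{dirac}
Let $H$ be a critical graph.
\begin{enumerate}
\item[(i)] $H$ is $2$-connected and $q$-edge-connected.
\item[(ii)] If $\{x,y\}$ separates $H$, then $xy\notin E(H)$, and $H$ is the union of two graphs $F_1$ and $F_2$ with
$V(F_1)\cap V(F_2)=\{x,y\}$ such that both $F_1+xy$ and the graph obtained from $F_2$ by identifying $x$ with $y$ are critical.
\end{enumerate}
\end{fact}

\begin{claim}\label{conn}
No set of at most two vertices separates $G$.
\end{claim}
\begin{proof}
Suppose that $\{x,y\}$ separates $G$. Let $H_1$ and $H_2$ be the two critical graphs given by Fact~\ref{dirac}(ii), and let $j$ be the number of
common neighbors of $x$ and $y$ in $F_2$. Both graphs are smaller than $G$, so
$p=\rho(H_1)+\rho(H_2)-b-2qj\leq\rho(H_i)-2qj$ for $i=1,2$. By Fact~\ref{min}, both are Ore and $j=0$.
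Then $G$ is a composition of two Ore graphs, a contradiction.
\end{proof}

Let $R\subsetneq V$ with $|R|\geq k$, and let $\phi$ be a coloring of $G[R]$. Form a graph $Y$ from $G-R$ by adding a clique
$\{x_1,\ldots,x_q\}$ and joining each $x_i$ to all vertices of $V-R$ that have a neighbor of color $i$ in $R$.
A coloring of $Y$ could be permuted to give each $x_i$ color $i$, and would then combine with $\phi$ into a coloring of $G$.
So $Y$ has a critical subgraph $W$, which has fewer than $n$ vertices.

\begin{defn}
With this notation, let $X=V(W)\cap\{x_1,\ldots,x_q\}$. The set $R'=R\cup(V(W)-X)$ is an {\em extension} of $R$ by $\phi$.
For each edge of $W$ not inside $X$, select one edge of $G$ that gives rise to it. An edge of $G[R']$ is {\em lost}
if it is neither selected nor inside $R$. We write $m$ for the number of lost edges.
\end{defn}

Here $X\neq\emptyset$, since proper subgraphs of $G$ are colorable, and $R'\neq R$, since $|V(W)|>q$.
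If $R'=V$, then for each $v\in V-R$ the number of lost edges at $v$ is $d(v)-d_W(v)$.

\begin{claim}\label{extension}
Let $R\subsetneq V$ with $|R|\geq k$. Every extension $R'$ of $R$ satisfies
\begin{equation}\label{ext}
\rho(R')=\rho(R)+\rho(W)-\rho(W[X])-2qm\leq\rho(R)-2q.
\end{equation}
Moreover,
\begin{equation}\label{weak}
\rho(R)\geq p+2q>b.
\end{equation}
\end{claim}
\begin{proof}
The equality in~\eqref{ext} is a count of vertices and edges. The inequality holds because $\rho(W)\leq b$ and
$\rho(W[X])\geq\rho(K_{|X|})\geq a$. Taking extensions repeatedly, we reach $V$, and the potential drops by at least $2q$ at each step.
With~\eqref{p}, this gives~\eqref{weak}.
\end{proof}

\begin{lemma}\label{addedge}
If $R\subsetneq V$ and $u,v$ are distinct vertices of $R$, then $G[R]+uv$ is colorable.
\end{lemma}
\begin{proof}
Let $R$ be a minimal set for which this fails, and call a pair $uv$ in $R$ {\em bad} if $G[R]+uv$ is not colorable.
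Let $uv$ be any bad pair and $H$ a critical subgraph of $G[R]+uv$. Then $uv\in E(H)-E(G)$, and $V(H)=R$ by the choice of $R$.
If $H$ omits $j$ edges of $G[R]$, then~\eqref{weak} gives $p\leq\rho(R)-2q=\rho(H)-2qj$. By Fact~\ref{min},
\begin{equation}\label{bad}
\mbox{$G[R]+uv$ is an Ore graph for every bad pair $uv$, and $\rho(R)=a$.}
\end{equation}

Consider an extension $R'$ of $R$ by an arbitrary coloring. By~\eqref{ext} we have $\rho(R')\leq b$, so $R'=V$ by~\eqref{weak}.
If $|X|\geq2$, then~\eqref{ext} gives $p\leq a+b-c=2q-4$, contrary to~\eqref{p}. Thus $|X|=1$ and $p=\rho(W)-2qm$, whence $m=0$.
Let $R_*$ be the set of vertices of $R$ with a neighbor outside $R$. Since $|X|=1$ and no edge is lost, we have shown that
\begin{equation}\label{mono}
\mbox{every coloring of $G[R]$ is constant on $R_*$.}
\end{equation}

Choose distinct $u,v\in R_*$. They form a bad pair by~\eqref{mono}, so $H=G[R]+uv$ is Ore. The set $R_*$ is independent in $G$,
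and $|R_*|\geq3$ by Claim~\ref{conn}, so $H\neq K_k$. Let $A$ and $B$ be the sides of $H$, with $A\cap B=\{x,y\}$.
The edge $uv$ lies in $H[A]$, since otherwise $G[A]+xy=H_1$ would contradict the choice of $R$. Hence $G[B]=H[B]$.
As $\{x,y\}$ does not separate $G$, there is a vertex $w\in R_*\cap(B-x-y)$.

Fix a coloring $\phi$ of $G[R]$. Since $H_2$ is not colorable, every coloring of $G[B]$ gives $x$ and $y$ different colors,
and so can be permuted to agree with $\phi$ on them. The permuted coloring combines with $\phi|_A$ into a coloring of $G[R]$,
so by~\eqref{mono} it gives $w$ the color $\phi(u)$.

{\bf Case 1:} $\phi(u)\in\{\phi(x),\phi(y)\}$, say $\phi(u)=\phi(x)$. Then $G[B]+xw$ is not colorable, contrary to the choice of $R$.

{\bf Case 2:} $\phi(u)\notin\{\phi(x),\phi(y)\}$. Then $q=3$, since otherwise we could exchange $\phi(u)$ with a fourth color on $B$.
So $a=10$ and $b=4$. Every coloring of $G[B]$ uses all three colors on $x,y,w$. Hence adding to $G[B]$ a new vertex adjacent to $x,y,w$ creates a critical subgraph,
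which is smaller than $G$ and contains the new vertex and its three neighbors. Its old vertices form a set $B'\subseteq B$ with $\rho(B')\leq b-a+3\cdot6=12$.
Also $G[A]=H_1-xy-uv$, so $\rho(A)=b+2\cdot6=16$. Therefore $\rho(A\cup B')\leq16+12-2a=8$.
But~\eqref{weak} and~\eqref{p} give $\rho(A\cup B')\geq p+6>8$.
\end{proof}

\begin{defn}
A {\em cluster} is a set consisting of a low vertex of $G$ and all its twins. A low vertex with no twin is {\em solo}.
\end{defn}

The clusters partition the low vertices, and $|N[T]|=k$ for each cluster $T$.

\begin{cor}\label{cliques}
\begin{enumerate}
\item[(a)] $G$ contains no $K_k^-$. In particular, distinct $q$-cliques share at most $q-2$ vertices, so a set of $k$ vertices contains at most one $q$-clique.
\item[(b)] Every cluster has at most $q-2$ vertices.
\item[(c)] If a $q$-clique contains low vertices, then they form a cluster.
\end{enumerate}
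\end{cor}
\begin{proof}
Part (a) follows from Lemma~\ref{addedge}, as $n>k$. If a cluster $T$ had at least $q-1$ vertices, then $G[N[T]]$ would contain $K_k^-$; this proves (b).

Let $v_1,v_2$ be low vertices of a $q$-clique $K$, and let $u_i$ be the neighbor of $v_i$ outside $K$. If $u_1\neq u_2$, then by
Lemma~\ref{addedge} we can color $G-v_1-v_2$ so that $u_1$ and $u_2$ get different colors. Two colors are missing from $K-v_1-v_2$, and one of the two ways of giving
them to $v_1$ and $v_2$ colors $G$. So $u_1=u_2$, that is, $v_1$ and $v_2$ are twins. By (a), no vertex of $K$ has a twin outside $K$. This proves (c).
\end{proof}

\section{Sets of small potential and neighbors of clusters}

For sets that miss fewer than $q$ vertices, a direct count is enough.

\begin{claim}\label{large}
Let $Q\subseteq V$ with $1\leq|Q|\leq q-1$, and let $R=V-Q$. Then
$$\rho(R)\geq p+c-b>c-2q.$$
If $\rho(R)\leq c$, then $Q$ is a clique of low vertices, and either $|Q|=1$ or $|Q|=q-1\geq3$.
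\end{claim}
\begin{proof}
The number of edges meeting $Q$ is $q|Q|-\binom{|Q|}{2}+j$, where $j\geq0$, and $j=0$ only if $Q$ is a clique of low vertices.
Put $t=k-|Q|$, so that $2\leq t\leq q$. Comparing with the deletion of $|Q|$ vertices from $K_k$, we get
$$\rho(R)=p+\rho(K_t)-b+2qj.$$
The first assertion now follows from Fact~\ref{numbers}(ii) and~\eqref{p}. If $\rho(R)\leq c$, then they also give $j=0$ and
$\rho(K_t)\leq b+c-p<\rho(K_{q-1})$. Hence $t\neq q-1$ and $t\in\{2,q\}$.
\end{proof}

The next lemma is the main estimate.

\begin{lemma}\label{gap}
If $R\subseteq V$ and $k\leq|R|\leq n-q$, then $\rho(R)>c$.
\end{lemma}
\begin{proof}
Among the sets with $k\leq|R|\leq n-q$, choose $R$ of least potential, and suppose that $\rho(R)\leq c$. Let $Q=V-R$.
By~\eqref{weak} there is an integer $i\geq0$ with
\begin{equation}\label{i}
b+2qi<\rho(R)\leq a+2qi.
\end{equation}
Since $2qi<c-b<q^2$, we have $2i<q$.

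We first choose a coloring of $G[R]$. For each $u\in R$, inequality~\eqref{weak} applied to $Q+u$ gives
$$2q\cdot e(R-u,Q)=\rho(R)+\rho(Q+u)-a-p\geq\rho(R)-b>2qi.$$
So each vertex of $R$ is missed by more than $i$ of the edges between $R$ and $Q$. List these edges as $e_1,\ldots,e_\ell$ so that edges with the same
end in $R$ are consecutive, and let $u_j$ be the end of $e_j$ in $R$. By Fact~\ref{dirac}(i), $\ell\geq q>2i$.
For $1\leq j\leq i$ we have $u_j\neq u_{\ell-i+j}$, since otherwise at most $i-1$ of the edges would miss $u_j$.
Add to $G[R]$ those of the edges $u_ju_{\ell-i+j}$, $1\leq j\leq i$, that it does not already have. By the choice of $R$, every subgraph of the new graph with at least $k$
vertices has potential at least $\rho(R)-2qi>b$. By Fact~\ref{min} none of them is critical, so the new graph has a coloring $\phi$.

Let $R'$ be an extension of $R$ by $\phi$. Then $\rho(R')\leq\rho(R)-2q\leq c-2q$. The choice of $R$ rules out $|R'|\leq n-q$,
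and Claim~\ref{large} rules out $n-q<|R'|<n$. Thus $R'=V$, and $W-X$ is a spanning subgraph of $G[Q]$. In particular, $W-X$ contains no $K_k^-$.

{\bf Case 1:} $|X|\geq2$. Let $h$ be the number of nonadjacent pairs in $W[X]$. Then $\rho(W[X])\geq c+2qh$, so~\eqref{ext} gives
$p\leq\rho(W)-2q(h+m)$. By Fact~\ref{min}, $W$ is Ore, $X$ is a clique of $W$, and no edge is lost. Also $W\neq K_k$, because $|Q|+|X|\geq q+2$.
By Lemma~\ref{emerald}(b), some $q$-clique in $Q$ has at least $q-1$ vertices that are low in $W$, and hence in $G$.
This contradicts Corollary~\ref{cliques}(b,c).

{\bf Case 2:} $|X|=1$. For $1\leq j\leq i$, at least one of $e_j$ and $e_{\ell-i+j}$ is lost, because their ends in $R$ have different colors.
These $i$ pairs of edges are disjoint, so $m\geq i$. By~\eqref{ext} and~\eqref{i}, $p\leq\rho(W)-2q(m-i)$. Hence $W$ is Ore and $m=i$. So there are exactly $i$
lost edges, and each has just one end in $Q$.

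By Lemma~\ref{emerald}(a), $W$ has an emerald $K\subseteq Q$. At least $q-i$ of its vertices meet no lost edge and are therefore low in $G$.
By Corollary~\ref{cliques}(c) they have a common neighbor $w\notin K$. The set $K+w$ has $k$ vertices, and
$$\rho(K+w)\leq c+a-2q(q-i)=b+2qi<\rho(R).$$
This contradicts the choice of $R$.
\end{proof}

\begin{lemma}\label{clone}
Let $T$ be a cluster and let $v\in N(T)$ satisfy $d(v)<q+|T|$. If $v$ is low, assume also that its cluster has at most $|T|$ vertices.
Then $N[T]-v$ is a $q$-clique.
\end{lemma}
\begin{proof}
Form $G'$ from $G-v$ by adding a new vertex $v'$ adjacent to the $q$ vertices of $N[T]-v$. If $v$ is high, then $G'$ has fewer edges than $G$.
If $v$ is low, then $G'$ has as many edges as $G$, and $\tau(G')>\tau(G)$. Indeed, pairs of twins not containing $v$ remain twins,
while $v$ had at most $|T|-1$ twins and $v'$ has at least $|T|$. In both cases $G'$ is smaller than $G$.

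Suppose that $G'$ has a coloring, and keep it on $V-T-v$. We can color $v$, since it has fewer than $q$ neighbors outside $T$.
We can then color $T$ from the $|T|+1$ colors that were used on $T+v'$, avoiding the color of $v$. This colors $G$, which is impossible.

So $G'$ has a critical subgraph $H$. It contains $v'$, and hence all $q$ edges at $v'$. Let $R=V(H)-v'$ and $Q=V-R$; note that $v\in Q$.
If $|R|=q$, then $H=K_k$ and we are done. Suppose that $|R|\geq k$. If $H$ omits $j$ edges of $G[R]$, then
$$\rho(R)=\rho(H)-a+2q^2-2qj=\rho(H)+c-b-2qj\leq c.$$
By Lemma~\ref{gap} and Claim~\ref{large}, $Q$ is a clique of low vertices. In particular $v$ is low, so
{\em the lemma is now proved for every cluster and each of its high neighbors}.

Claim~\ref{large} also gives $p\leq\rho(H)-2qj$. Hence $H$ is Ore and $H-v'=G[R]$. By Lemma~\ref{emerald}(a), $H$ has an emerald $K\subseteq R$.
Each vertex of $K$ has at most $q$ neighbors in $R$. So the set $S$ of vertices of $K$ that are low in $G$ includes all those with no neighbor in $Q$.
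By Corollary~\ref{cliques}, $|S|\leq q-2$. We claim that
\begin{equation}\label{many}
\mbox{each $u\in K-S$ has at least $|S|$ neighbors in $Q$.}
\end{equation}
Otherwise $S$ is nonempty, hence a cluster, and $q<d(u)<q+|S|$. By the part of the lemma already proved, $N[S]-u$ is a $q$-clique.
But $K$ is another $q$-clique in $N[S]$, contrary to Corollary~\ref{cliques}(a). This proves~\eqref{many}. By Claim~\ref{large}, two cases remain.

{\bf Case 1:} $Q=\{v\}$. Since $G$ contains no $K_k^-$, at least two vertices of $K$ are not adjacent to $v$. Then $|S|\geq2>|Q|$ and $K-S\neq\emptyset$, contrary to~\eqref{many}.

{\bf Case 2:} $|Q|=q-1\geq3$. Color $G[R]$. Each vertex of $Q$ has exactly two neighbors in $R$, and so has at least $|Q|-1$ available colors.
The coloring does not extend to $Q$, so by Hall's theorem all vertices of $Q$ have the same $q-2$ available colors. Thus only two colors appear on $N(Q)$,
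and at most two vertices of $K$ have neighbors in $Q$. Hence $|S|=q-2$, and $e(K,Q)\geq2(q-2)$ by~\eqref{many}. As $q\geq4$,
$$\rho(K\cup Q)\leq c+\rho(K_{q-1})-4q(q-2)=c-(q^2-3q-2)<c.$$
But $|R|\geq2q$ by Fact~\ref{numbers}(iv), so $k\leq|K\cup Q|\leq n-q$. This contradicts Lemma~\ref{gap}.
\end{proof}

Lemma~\ref{clone} with $|T|=1$ and Corollary~\ref{cliques}(c) give the following.

\begin{cor}\label{solo}
If $u$ and $v$ are adjacent solo vertices, then $N[u]-v$ is a $q$-clique whose only low vertex is $u$.
In particular, $v$ is the only low neighbor of $u$.
\end{cor}

\begin{claim}\label{big}
Let $T$ be a cluster with $t=|T|\geq2$. At most one vertex $v\in N(T)$ has $d(v)<q+t$, and for such a vertex $N[T]-v$ is a $q$-clique.
\end{claim}
\begin{proof}
By Corollary~\ref{cliques}(a), at most one neighbor of any cluster satisfies the hypotheses of Lemma~\ref{clone}.
So it is enough to show that no neighbor of $T$ lies in a larger cluster $T'$. If one did, then $T\subseteq N(T')$, and all $t\geq2$ vertices of $T$ would satisfy
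these hypotheses for $T'$.
\end{proof}

Call a cluster $T$ {\em special} if $|T|\geq2$ and $N(T)$ contains a low vertex $v_T$. By Claim~\ref{big}, $v_T$ is the only low vertex in $N(T)$, so it is solo.
Furthermore, $N(T)-v_T$ is a clique of $q-|T|\geq2$ vertices, each of degree at least $q+|T|$. Fix an edge $e_T$ of this clique.

\begin{claim}\label{distinct}
If $T$ and $T'$ are distinct special clusters, then $e_T\neq e_{T'}$.
\end{claim}
\begin{proof}
The sets of low vertices of the $q$-cliques $K=N[T]-v_T$ and $K'=N[T']-v_{T'}$ are $T$ and $T'$. So $T\subseteq K-K'$ and $T'\subseteq K'-K$,
and both $v_T$ and $v_{T'}$ lie in $Q=V-(K\cup K')$. Suppose that $e_T=e_{T'}$. Then $|K\cap K'|\geq2$, and with $j=e(K-K',K'-K)$ we get
$$\rho(K\cup K')=2c-\rho(K\cap K')-2qj\leq c-2qj.$$
By Lemma~\ref{gap} and Claim~\ref{large}, $j=0$ and $Q$ is a clique of low vertices. Since $v_T$ has low neighbors in $T$, it has no solo neighbor
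by Corollary~\ref{solo}. Hence $v_T=v_{T'}$.

As $j=0$, we can color $G[K\cup K']$ so that a vertex of $T$ and a vertex of $T'$ get the same color. Now color $Q$ greedily, ending with $v_T$.
This succeeds, because each earlier vertex has an uncolored neighbor and $v_T$ has two neighbors of the same color. So $G$ is colorable, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{pot}}

The last tool is a case of the Main Lemma of Kierstead and Rabern~\cite{KR}, which sharpens a lemma from~\cite{KY1}.
For completeness we include their argument.

\begin{lemma}[\cite{KR}]\label{kernel}
If $I$ is an independent set of low vertices of $G$ and $D$ is a set of vertices of degree $q+1$, then $e(I,D)\leq|I|+2|D|$.
\end{lemma}
\begin{proof}
Give each $v\in I\cup D$ the weight $w(v)=d(v)-q+1$, which is $1$ on $I$ and $2$ on $D$, and call the edges between $I$ and $D$ {\em cross edges}.
If the lemma fails, there is a minimal nonempty set $U\subseteq I\cup D$ that spans at least $w(U)$ cross edges.
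For nonempty $S\subseteq U$, the set $U-S$ spans at most $w(U-S)$ of them, so at least $w(S)$ of them meet $S$.
By Hall's theorem we can assign to each $v\in U$ a set of $w(v)$ cross edges of $G[U]$ at $v$, with no edge assigned twice.
Direct each assigned edge towards its vertex, direct the other cross edges of $G[U]$ arbitrarily, and replace each edge inside $U\cap D$ by two opposite arcs.
Then $d^+(v)\leq d_{G[U]}(v)-w(v)$ for all $v\in U$.

Every $S\subseteq U$ has a {\em kernel}, that is, an independent subset that contains an out-neighbor of each remaining vertex of $S$.
Indeed, $S\cap I$ is a kernel unless some $v\in S\cap D$ has no out-neighbor in $S\cap I$. In that case each neighbor of $v$ in $S$ sends an arc to $v$,
and by induction we can add $v$ to a kernel of $S-N[v]$.

Color $G-U$. Each $v\in U$ is left with a list of at least $q-d(v)+d_{G[U]}(v)>d^+(v)$ colors. Take the colors one at a time, and give each to a kernel of
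the set of uncolored vertices whose lists contain it. Whenever a vertex is passed over for a color of its list, one more of its out-neighbors becomes colored.
So every vertex of $U$ receives a color, a contradiction.
\end{proof}

Give each vertex $v$ of $G$ the charge $q\,d(v)-a$. The total charge is $-p$, which is negative by~\eqref{p}.
A low vertex has charge $2-q$, and a vertex of degree $q+1$ has charge $2$.
For a vertex $u$ with $d(u)\geq q+2$, let $s(u)=q-a/d(u)$ be its charge per incident edge. Since $a=(q+2)(q-1)$, we have $s(u)\geq1$.
For $2\leq t\leq q-2$ we also have
\begin{equation}\label{quad}
2(q+t)\left(q-\frac{a}{q+t}-\frac t2\right)=t(q-t)-2(q-2)=(t-2)(q-2-t)\geq0,
\end{equation}
so $s(u)\geq t/2$ whenever $d(u)\geq q+t$. We move charge as follows.

\medskip
{\bf Rule R1:} A vertex of degree $q+1$ sends $1$ to each solo neighbor.

{\bf Rule R2:} A vertex $u$ of degree at least $q+2$ sends $s(u)$ to each low neighbor.

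{\bf Rule R3:} For each special cluster $T$, each end $u$ of $e_T$ sends $s(u)$ to $v_T$.
\medskip

By Corollary~\ref{solo}, the edges between solo vertices form a matching. Let $L_0$ be the set of unmatched solo vertices.
Split the matched ones into sets $L_1$ and $L_2$, each containing one end of every edge of the matching. Then
$I_1=L_0\cup L_1$ and $I_2=L_0\cup L_2$ are independent. Let $D$ be the set of vertices of degree $q+1$ with at least three solo neighbors.

\begin{claim}\label{surplus}
The final charges on $V-D$ sum to at least $|I_1|+|I_2|$.
\end{claim}
\begin{proof}
A vertex of degree $q+1$ outside $D$ sends at most $2$. A vertex $u$ of larger degree sends $s(u)$ at most once for each incident edge,
because the edges $e_T$ join high vertices and are distinct by Claim~\ref{distinct}. A vertex in a cluster of size $t\geq2$ has at least $q-t$ neighbors of degree
at least $q+t$, by Claim~\ref{big}. Since $t\leq q-2$, it receives at least $(q-t)t/2\geq q-2$ by~\eqref{quad}. So all these vertices end with nonnegative charge.

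Now let $v$ be solo. It receives at least $1$ from each high neighbor. If $v$ is adjacent to a cluster $T$ of size $t\geq2$, then $T$ is special and $v=v_T$,
so Rule R3 brings $v$ at least $2\cdot t/2=t$ on account of $T$. Thus $v$ receives at least $1$ for each neighbor that is not solo.
It therefore ends with at least $2$ if $v\in L_0$, and with at least $1$ otherwise. Finally, $2|L_0|+|L_1|+|L_2|=|I_1|+|I_2|$.
\end{proof}

\begin{claim}\label{deficit}
The final charges on $D$ sum to at least $-|I_1|-|I_2|$.
\end{claim}
\begin{proof}
Suppose that some $u\in D$ has two neighbors in $L_1\cup L_2$. By Corollary~\ref{solo}, $u$ lies in two distinct $q$-cliques, each with exactly one low vertex.
By Corollary~\ref{cliques}(a), their union has at least $q+2$ vertices, so it is all of $N[u]$. Then $u$ has only two low neighbors, contrary to the definition of $D$.

Hence $D$ can be partitioned into $D_1$ and $D_2$ so that all solo neighbors of the vertices of $D_i$ lie in $I_i$.
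The final charges on $D_i$ sum to $2|D_i|-e(I_i,D_i)$, which is at least $-|I_i|$ by Lemma~\ref{kernel}.
\end{proof}

By Claims~\ref{surplus} and~\ref{deficit}, the total charge is nonnegative. But it equals $-p<0$. This contradiction proves Theorem~\ref{pot},
and with it Theorems~\ref{bound} and~\ref{main}.\hfill$\Box$

\end{document}
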